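\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\obs}{obs}
\DeclareMathOperator{\conv}{conv}
\newcommand{\obsout}{\obs_{\mathrm{out}}}

\title{A Planar Graph with Obstacle Number Greater than Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{obstacle number} of a graph is the least number of connected sets needed to block all of its non-edges, and none of its edges, in some straight-line drawing. Berman, Chappell, Faudree, Gimbel, Hartman, \& Williams found planar graphs with obstacle number $2$ and conjectured that no planar graph needs more.

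We disprove this conjecture: some planar graph of treewidth at most $4$ has obstacle number at least $3$.

The proof uses no computer. It combines the geometry of drawings of the octahedron with Ramsey's theorem.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{obstacle representation} of a finite simple graph $G$ consists of a straight-line drawing of $G$ and some connected plane sets, the \emph{obstacles}. The obstacles avoid the drawing, and each segment joining two nonadjacent vertices meets one of them. The \emph{obstacle number} $\obs(G)$ is the least possible number of obstacles. If one obstacle is required to lie in the unbounded face of the drawing, we obtain the \emph{outside obstacle number} $\obsout(G)$.

Alpert, Koch, \& Laison~\cite{AKL} introduced the obstacle number and asked whether one obstacle suffices for every planar graph. It suffices for outerplanar graphs~\cite{AKL}, graphs of treewidth $2$~\cite{FKKKKW}, bipartite planar graphs~\cite{GOV}, and graphs of order at most $7$~\cite{CLPW}. Berman \textit{et al.}~\cite{BCFGHW} used SAT solvers to show that it does not suffice in general.

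\begin{theorem}[Berman \textit{et al.}]
The icosahedron and the gyroelongated $4$- and $6$-bipyramids have obstacle number $2$.
\end{theorem}

They conjectured~\cite[Conj.~6.2]{BCFGHW} that $\obs(G)\le2$ for every planar graph $G$. To our knowledge, $2$ has remained the best lower bound for planar graphs. The large lower bounds known for general graphs~\cite{BCGGHVW,MPP} come from counting, and there are too few planar graphs for that method to apply. We show that the conjecture is false.

\begin{theorem}\label{T:main}
There is a finite planar graph $G$ of treewidth at most $4$ with $\obs(G)\ge3$.
\end{theorem}

The proof uses compactness, and we do not estimate the order of $G$.

In Section~\ref{S:small} we study drawings of the octahedron. In Section~\ref{S:rep} we attach many copies of a graph to an edge and sort their vertices into \emph{blocks} around one obstacle. Section~\ref{S:gates} restricts how blocks can be joined. Sections~\ref{S:I} and~\ref{S:II} rule out the two resulting cases, which gives a planar graph with $\obsout\ge3$. Section~\ref{S:obs} passes to the ordinary obstacle number.

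Several ingredients come from earlier work. Circular arcs were used to describe a convex obstacle in~\cite{AKL}, and Ramsey's theorem was applied to obstacle representations in~\cite{AKL,BCGGHVW}. Lemma~\ref{L:X} adapts the X-property and the bar property of terrain visibility graphs~\cite{AEK,ES}. Lemmas~\ref{L:quad} and~\ref{L:union} are variants of Lemmas~3.3 and~4.1 of~\cite{BCFGHW}.

We close this section with our conventions. A \emph{picture} of a finite graph is an obstacle representation with no three vertices collinear and with two obstacles: an unbounded set $O$, and a compact set $F$ with nonempty interior. Every graph with $\obsout\le2$ has a picture. Indeed, perturb the vertices, let $O$ be the unbounded face, and let $F$ be a thin neighborhood of a suitable polygonal tree in the face containing the other obstacle.

Put $K=\conv F$, and fix an interior point $q$ of $F$. By making these choices generically, we ensure that no vertex lies on the boundary of $K$, and that no line through two vertices supports $K$ or contains $q$.

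If the sides of a simple polygon miss $O$, then so does its interior. In particular, each triangle of the graph, viewed as a closed region, misses $O$. It either contains $F$ or misses $F$, and we call it \emph{full} or \emph{empty} accordingly. A subgraph that is abstractly a triangulation of the sphere has an even number of full faces, as one sees by counting crossings with a ray from $q$. A $K_4$ is \emph{empty} if its four triangles are; its convex hull then contains no non-edge.

\begin{observation}\label{O:K}
A segment with both ends outside $K$ meets $K$ only if it meets $F$. If a point lies inside a triangle, and the segments from it to the three corners all meet $F$, then the point lies in $K$.
\end{observation}

\begin{observation}\label{O:fan}
Suppose $a,b,c,d$ are seen from a point $o$ in this order, within an angle less than $\pi$. If $b\notin\triangle oac$ and $c\notin\triangle obd$, then the segment $ad$ lies in $\triangle oac\cup\triangle obd$.
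\end{observation}

For the second observation, send $o$ projectively to vertical infinity. The segments $ac$ and $bd$ cross, and so $ad$ lies above both of their lines.

\section{Small Graphs}\label{S:small}

Throughout this section we work in one picture.

\begin{lemma}\label{L:quad}
Let $uv$ be a non-edge, and let $a,b$ be common neighbors of $u,v$ on opposite sides of the line $uv$. Then $F$ meets $uv$ and lies in the quadrilateral $uavb$. If $ab$ is an edge, then $uab$ or $vab$ is full.
\end{lemma}

\begin{proof}
The quadrilateral is simple, is bounded by edges, and contains $uv$. It is covered by $\triangle uab\cup\triangle vab$.
\end{proof}

The three non-edges of an induced octahedron are its \emph{diagonals}. We call the octahedron \emph{convex} if all three are sides of its convex hull. By Lemma~\ref{L:quad}, a nonconvex octahedron has a full face, and one of its diagonals meets $F$. We label a convex octahedron $1,\dots,6$ in cyclic order, with diagonals $12$, $34$, $56$. The choice of vertex $1$ determines the labeling.

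Two triangles $135$ and $246$ form a \emph{hexagram} if $1,\dots,6$ are in convex position in this order. The \emph{corner at $2$} is the part of $\triangle246$ cut off by the line $13$. The corners at $4$ and $6$ are defined likewise, and the three corners are disjoint. A \emph{cap} of $135$ is a further vertex adjacent to $1,3,5$ and to none of $2,4,6$. We use the same word for any face of an octahedron, relative to the opposite face.

\begin{lemma}\label{L:hex}
Let $135$ and $246$ form a hexagram, and let $t$ be a cap of $135$.
\begin{enumerate}[(a)]
\item After a rotation of the labels, the line $2t$ meets the segment $46$. Whenever it does, $F$ meets the segment $2t$; if also $13t$ is empty, then $F$ lies in the corner at $2$.
\item If, in addition, $t\notin\triangle246$ and $2,4,6\notin\triangle13t$, then $1,2,3,4,t,6$ are in convex position in this order.
\item If $F$ lies in the corner at $2$ and the $K_4$ on $1,3,5,t$ is empty, then $F$ meets $2t$ and the conclusion of (b) holds, with no rotation.
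\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two barycentric coordinates of $t$ with respect to $2,4,6$ have the same sign, say those of $4$ and $6$. Then the line $2t$ meets $46$, so it meets $13$ at a point $m$ of the corner at $2$. The non-edge $2t$ lies in the union of the segments $2m$ and $mt$, and hence in the union of this corner and $\triangle13t$.

(b) The hypotheses put $t$ in the angle $426$, beyond $46$. If $t$ were on the outer side of the line $34$, then the segments $13$ and $3t$ would cross the line $24$ on opposite sides of $4$, giving $4\in\triangle13t$. The line $61$ is handled in the same way.

(c) As the corners are disjoint, only the given labeling can satisfy (a). Hence $t\notin\triangle246$, since otherwise all three rotations would satisfy it. Also $2,4,6\notin\triangle13t$, since an empty triangle contains no non-edge.
\end{proof}

\begin{corollary}\label{C:full}
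Consider an octahedron together with a cap of each face, and let $w$ be a vertex of the octahedron. If all triangles of this graph at $w$ are empty, then some face of the octahedron is full.
\end{corollary}

\begin{proof}
We may assume that the octahedron is convex, with $w=1$. The $K_4$ formed by $135$ and its cap is empty, by parity. So $246$ is full by Lemma~\ref{L:hex}(a).
\end{proof}

To \emph{stack} an abstract triangulation is to add a vertex of degree $3$ in every face. We define a triangulation $J^*$ as follows. Begin with a \emph{central} octahedron and stack twice. Glue a new octahedron onto each face having exactly one central vertex. Then stack once more. Every face of each of these octahedra has a cap.

Suppose the central octahedron is convex and labeled. Let $t$, $t'$, $t''$ be the vertices added in the faces $135$, $13t$, $13t'$, respectively. One of the new octahedra is glued onto $1tt'$. We say that an octahedron is \emph{cornered at $w$} if it is convex and, when it is labeled with $w=1$, the set $F$ lies in the corner at $2$. Its faces at $w$ are then empty.

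\begin{lemma}\label{L:corner}
Suppose the central octahedron of $J^*$ is cornered at $1$, and the cliques $135t$, $13tt'$, $13t't''$ are empty. Then $F$ meets $2t$ and $2t'$, and the octahedron on $1tt'$ is not cornered at $1$.
\end{lemma}

\begin{proof}
Two applications of Lemma~\ref{L:hex}(c) give the first assertion. They also show that, as seen from $1$, the vertex $3$ lies between $q$ and each of $t,t'$. Suppose the second octahedron is cornered at $1$, with labels $1,2',\dots,6'$. There are three cases for the edge $tt'$.

If it is $3'6'$ or $4'6'$, then $2'tt'$ contains the corner at $2'$ and is full. Since $2t$ and $2t'$ meet $F$, the vertex $2$ lies inside this triangle. Then the non-edge $22'$ meets $F$ as well, so $2\in K$. But $2$ is a vertex of the full triangle $246$.

If it is $3'5'$, then $3$ is a cap of $13'5'$. By Lemma~\ref{L:hex}(c), as seen from $1$, the vertex $3'$ lies between $q$ and $3$. This contradicts the order found above.

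If it is $4'5'$, then $3,4',5',6'$ are seen from $1$ in this order, within an angle less than $\pi$. We have $t\notin\triangle13t'$ and $t'\notin\triangle13t$, since otherwise the non-edge $tt''$ or $t'5$ would lie in the hull of an empty $K_4$. Thus $4'\notin\triangle135'$, while $5'\notin\triangle14'6'$ by convexity. By Observation~\ref{O:fan}, two empty triangles cover the non-edge $36'$, a contradiction.
\end{proof}

\section{Repeated Subgraphs}\label{S:rep}

We build a countable graph $\Gamma$ in stages, starting from one edge. At each stage, onto every existing edge we glue infinitely many copies of every finite $2$-connected planar graph $J$ of treewidth at most $4$, identifying the edge with an edge of $J$ in each possible way. All finite subgraphs of $\Gamma$ are planar and have treewidth at most $4$. \emph{Until Section~\ref{S:obs} we assume, for a contradiction, that every finite induced subgraph of $\Gamma$ has a picture.}

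Suppose $J$ is glued onto $xy$. The corresponding \emph{branch} consists of $J-\{x,y\}$ and everything later built on the edges of $J$ other than $xy$. It has no outside neighbors except $x$ and $y$. Given a vertex $v$ and finitely many other vertices, we can glue a $4$-cycle onto an edge at $v$ to obtain an edge $vu$ such that none of the other vertices equals or is adjacent to $u$ or to a vertex in a branch on $vu$. We call such an edge, and anything found in its branches, \emph{fresh}.

A \emph{model} of a countable graph is a sequence of pictures of finite induced subgraphs that exhaust it. Our proof uses only countably many statements about a picture, each involving $O$, $F$, $q$, and finitely many vertices. By passing to a subsequence, we assume that each is eventually true or eventually false, and in the first case we say that it holds in the model. Any finitely many statements that hold in a model hold together in an actual picture.

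Fix a model, an edge $xy$, and a way of gluing $J$ onto $xy$ with $J-\{x,y\}$ connected. This gives infinitely many isomorphic branches; call their common isomorphism type $H$. For each $n$, Ramsey's theorem supplies $2n+1$ of them on which the first $n$ forms of statement depend only on the order of the indices of the branches involved. Renumbering, and again passing to a subsequence, we obtain a \emph{derived model}. It consists of the \emph{fixed} vertices $x,y$ and copies $H_i$ of $H$, for $i\in\mathbb Z$, and it has two properties.
\begin{itemize}
\item It is \emph{homogeneous}: an order-preserving change of indices preserves the truth of every statement.
\item Each of its finite configurations occurs in the given model, with the same $x,y$.
\end{itemize}
We may also \emph{retain} finitely many other vertices; they have no neighbors in the copies. We write $v_i$ for the copy of $v\in H$ in $H_i$. A statement about $H$ without indices refers to any one copy. The construction can be repeated at any edge with an end in $H$. All models below are obtained in this way from one model of $\Gamma$.

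\begin{lemma}\label{L:sees}
In a derived model, let $w$ be a fixed vertex that is central in a copy of $J^*$ with $J^*-w\subseteq H$. Then $\conv(K\cup\{w\})$ misses $O$. Moreover, $J^*$ has a triangle $wab$ such that either
\begin{enumerate}[(i)]
\item $w\notin K$, and the line $wq$ meets the segment $ab$; or
\item $w\in\conv(K\cup\{a,b\})$, and $ab$ lies in a full triangle of $J^*-w$.
\end{enumerate}
\end{lemma}

\begin{proof}
A full triangle at $w$ gives the first assertion and (i). So assume that all triangles of $J^*$ at $w$ are empty. By Lemma~\ref{L:corner}, some octahedron at $w$ is not cornered at $w$. Let its diagonals be $wp$, $aa'$, $bb'$.

\emph{Case 1: the octahedron is convex.} Put $w=1$. By Lemma~\ref{L:hex}(a), $F$ lies in a corner. The corner at $6$ lies in the empty triangle $146$, so $F$ lies in the corner at $4$. The convex hull of $1$ and this corner lies in $\triangle135\cup\triangle246$, and so misses $O$. Statement (i) holds for the edge $35$.

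\emph{Case 2: $wp$ is not a side of the hull.} We may assume that the line $wp$ separates $a$ from $b$. Then $F$ meets $wp$ and lies in the quadrilateral $wapb$. If this quadrilateral is convex, then it contains $\conv(K\cup\{w\})$, and (i) holds. It is not reflex at $p$, since $wab$ is empty. If it is reflex at $w$, then the full triangle $pab$ contains $\conv(K\cup\{w\})$. In that case $w\in\triangle fab$ for a point $f\in F\cap wp$, so (ii) holds.

\emph{Case 3: $wp$ is a side of the hull, but $aa'$ is not.} By Lemma~\ref{L:quad}, the vertices $w,b,b'$ are on one side of the line $aa'$, so $p$ is on the other. Hence $p$ is a vertex of a full triangle, $F$ meets $aa'$, and $F$ lies in the quadrilateral $wapa'$. This quadrilateral is not convex; say it is reflex at $a$. The line $wa$ cuts it into two triangles. Let $T$ be the one containing $a'$. If $F\subseteq T$, then $\conv(K\cup\{w\})\subseteq T$, and (i) holds for $ab$ or $a'b$.

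We show that $F\not\subseteq T$ is impossible. In that event $F$ meets the ray $wa_i$ beyond $a_i$, for $i=1,2$. View the picture from $w$, and call the direction of rotation from $a_i'$ toward $p_i$ \emph{left}. By homogeneity this does not depend on $i$. Both $p_i$ lie to the left of $F$. The part of $F$ to the left of $a_i$ lies in $S_i=\triangle a_ip_ia_i'$, behind the line $\ell_i=a_ip_i$. The triangle $S_i$ misses $O$.

Say $a_1$ is to the left of $a_2$. Since $a_2$ lies between $w$ and a point of $F$, we have $a_2\in T_1$. Thus the non-edge $a_1a_2$ meets $F$, and so $a_1$ is behind $\ell_2$. As $a_1$ is in front of a point of $F\cap S_2$, we get $a_1\in S_2$. Observation~\ref{O:K} gives $a_1\in K$, and homogeneity gives $a_2\in K$.

The non-edges $a_1p_2$ and $a_2p_1$ now lie in full triangles, so they meet $F$. Hence $p_2$ is behind $\ell_1$, and $p_1$ is behind $\ell_2$. The first fact shows that the ray $a_1p_1$ crosses the segment $a_2p_2$. The second shows that it reaches $p_1$ before doing so. Thus $p_1\in S_2$, and so $p_1\in K$. This is impossible for a vertex of a full triangle.
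\end{proof}

Every vertex can serve as $w$, so $\conv(K\cup\{w\})$ misses $O$ for every vertex $w$. Consequently,
\[
C_e=\conv(K\cup e)
\]
misses $O$ whenever $e$ is an edge or a triangle, because its boundary does.

\subsection*{Arcs}

Call a vertex \emph{outer} if it is not in $K$. Lemma~\ref{L:gate} will show that every vertex is outer. For the rest of this section we consider only outer vertices. For such a vertex $v$, let $I(v)$ be the set of unit vectors $n$ with $\langle n,v\rangle>\max_{k\in K}\langle n,k\rangle$. This is an open arc of length less than $\pi$. Two vertices are \emph{opposite} if their arcs are disjoint, that is, if the segment joining them meets $K$.

We unroll the circle. A \emph{lift} of $v$, also written $v$, is an interval $(\lambda(v),\rho(v))$ of $\mathbb R$ lying over $I(v)$. The next lift is written $v+2\pi$. We order lifts by their midpoints, breaking ties in any periodic way. Two lifts are \emph{close} if they intersect. We use the following facts freely.
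\begin{enumerate}
\item[(A1)] Adjacent vertices are not opposite. We always take the ends of an edge with close lifts.
\item[(A2)] Two nonopposite vertices in one set $C_e$ are adjacent. If $I(u)\subseteq I(v)$, then $u\in\conv(K\cup\{v\})$. Hence vertices with nested arcs are adjacent.
\item[(A3)] A triangle is empty if its three arcs share a point. Otherwise it is full, and it has lifts $a<b<c<a+2\pi$ in which consecutive terms are close and not nested.
\item[(A4)] If $u<v$ are close and not nested, then $o,u,v$ is a counterclockwise triple for every interior point $o$ of $K$.
\end{enumerate}
The first three follow from Observation~\ref{O:K} and separation of convex sets. For (A4), take $o$ as the origin, and let $n,n'$ have directions $\lambda(v),\rho(u)$. Then $\langle n,u\rangle>\langle n,v\rangle>0$ and $\langle n',v\rangle>\langle n',u\rangle>0$. Therefore $\det(n,n')\det(u,v)>0$, and the first factor is positive.

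\begin{lemma}[Crossing Rule]\label{L:X}
Let $a<b<c<d$ be pairwise close.
\begin{enumerate}[(a)]
\item If $ac$ and $bd$ are edges, then $ad$ is an edge, or $abc$ or $bcd$ is a triangle of the graph.
\item If the four vertices induce a $4$-cycle, then its non-edges are $ab$ and $cd$.
\end{enumerate}
\end{lemma}

\begin{proof}
The four vertices lie in a half-plane that misses $K$.

(a) If $b\in C_{ac}$ or $c\in C_{bd}$, we obtain one of the two triangles. If $a\in C_{bd}$ or $d\in C_{ac}$, we obtain the edge $ad$. Otherwise consecutive arcs are not nested, so $q$ sees $a,b,c,d$ in this order. By Observation~\ref{O:fan}, $ad$ misses $O$, and so it is an edge.

(b) Part (a) excludes the non-edges $ad,bc$. Suppose the non-edges are $ac,bd$. Then no set $C_e$, for an edge $e$ of the cycle, contains a third vertex of the cycle. So $q$ sees $a,b,c,d$ in this order, with $b$ and $c$ beyond $ad$. The quadrilateral $abcd$ is therefore simple. It contains one of its diagonals, and this diagonal is not blocked.
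\end{proof}

\subsection*{Blocks}

Consider a derived model. By Corollary~\ref{C:full}, $H_0$ contains a full triangle. Choose a point in each of the three overlaps of its arcs. For $v\in H$ and $i>0$, the arc $I(v_i)$ lies in none of these three arcs, so it contains one of the three points. By the pigeonhole principle and homogeneity, any finitely many of the arcs $I(v_i)$ share a point. A lift of $v$ will mean a choice of pairwise close lifts of all the $v_i$. These intervals are not nested, so they increase or decrease with $i$. This direction is the \emph{sign} of $v$.

Let $u,v$ be lifts of vertices of $H$. By homogeneity, either all copies of one precede all copies of the other, or $u,v$ have the same sign and $u_i$ lies between $v_{i-1}$ and $v_{i+1}$ for all $i$. The latter is an equivalence relation, and its classes are the \emph{blocks}. Blocks are linearly ordered, and all copies of vertices in one block are pairwise close. When order is not at issue, we identify a block $U$ with $U+2\pi$.

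Let $U<V$ be blocks, with $u\in U$ and $v\in V$. The pair $U,V$ is \emph{loose} if $u_i$ and $v_j$ are close for all $i,j$. It is \emph{tight} if they are close for some pairs $i,j$ but not for all. Neither notion depends on the choice of $u,v$.

By monotonicity and homogeneity, the blocks of a tight pair have the same sign. If they increase, then $u_i$ is close to $v_j$ for $j<i$, and not for $j>i$. A block strictly between the two blocks of a tight pair is loose with both. Thus each block of a tight pair determines the other, and we write $V=U^+$ and $U=V^-$.

A block $U$ is \emph{$2$-periodic} if $U^{++}=U+2\pi$, and \emph{$3$-periodic} if $U^{+++}=U+2\pi$. In either case it is \emph{periodic}, and so are $U^+$ and $U^-$.

An edge of $H$ is \emph{local} if its ends lie in one block. Otherwise it is \emph{loose} or \emph{tight}, according to its pair of blocks. A vertex $v$ is \emph{covered} by a local edge $st$ if $s<v<t$ and $v$ is not adjacent to both $s$ and $t$.

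\begin{lemma}\label{L:blocks}
The following hold in $H$.
\begin{enumerate}[(a)]
\item An edge is loose exactly when its ends have different signs.
\item All loose edges that leave a block to the right end in the same block. The same holds on the left.
\item If $A<B<C<A^+$, then there cannot be both an edge from $A$ to $C$ and an edge from $B$ to $A^+$.
\item A full triangle has one local and two tight edges, and $2$-periodic blocks; or three tight edges, and $3$-periodic blocks; or one tight and two loose edges.
\item Let $v$ be covered by $st$, and let $p$ be a neighbor of $v$ adjacent to neither $s$ nor $t$. Then $p$ is covered by $st$, or $vp$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
Edges in different copies of $H$ have no edges between them. So by the Crossing Rule they cannot be $ac$ and $bd$ with $a<b<c<d$ pairwise close. A failure of (a), (b), or (c) would give such a pair. In (a), use two copies of a loose edge whose ends have the same sign. In (b), choose the copies so that the left ends are in the required order. In (c), choose them so that the ends in $A$ and $A^+$ are close.

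For (d), use (A3) and part (a). Since arcs are shorter than $\pi$, we never have $U^+=U+2\pi$, and no block is loose with both $U$ and $U+2\pi$. This leaves the listed possibilities.

For (e), suppose $vp$ is not tight and $p>t$. Then $s<v<t<p$ violates the Crossing Rule. The case $p<s$ is symmetric.
\end{proof}

Let $w$ be a fixed vertex. Its arc contains no $I(v_i)$, for otherwise it would contain all of them, and (A2) would make the $v_i$ adjacent. The reverse inclusion is possible. If $I(w)$ lies in the arc of one copy of one vertex of a block, then it lies in all arcs of that block. If this does not happen, we call the block \emph{regular} for $w$. A block containing a non-neighbor of $w$ is regular for $w$.

\begin{lemma}\label{L:excl}
Either no derived model has a $2$-periodic block, or no derived model has a $3$-periodic block.
\end{lemma}

\begin{proof}
Suppose both kinds occur, with increasing signs, say. The first kind gives a sequence $u_0,v_{-1},u_{-2}+2\pi,\dots$ in which consecutive intervals are close. Its first $2k+1$ terms cover an interval of length greater than $2\pi(k-1)$. The second kind gives disjoint intervals $a_0,b_1,c_2,a_3+2\pi,\dots$, three for each turn of the circle.

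Both configurations occur in our model of $\Gamma$ with any number $N$ of copies. By planarity, only $O(N)$ pairs of copies, one from each configuration, meet or are joined by an edge. So for large $N$ we can select $O(k)$ copies from each, with no such pair selected.

After a shift by a multiple of $2\pi$, at least $3k-O(1)$ of the disjoint intervals lie in the union of the $2k+1$ others. At most $2k$ of them fail to lie in a single one of the others. For large $k$ we obtain nested arcs, contrary to (A2).
\end{proof}

\section{Gates}\label{S:gates}

\begin{lemma}\label{L:gate}
Every vertex is outer. If $w$ is fixed and $u\in H$ is adjacent to $w$, then $u$ and the branches on $wu$ together contain a tight edge whose ends are both adjacent to $w$.
\end{lemma}

\begin{proof}
We begin with two facts about a vertex $k\in K$. The rays from $k$ that miss $F$ form an angle $\Omega(k)$ smaller than $\pi$. The segment from $k$ to an outer vertex $v$ misses $O$, so $v$ is adjacent to $k$ exactly when $v\in\Omega(k)$. By (A4), if $a<b<c$ are pairwise close and not nested, and $k$ is adjacent to $a$ and $c$, then it is adjacent to $b$. Also, the hull of finitely many outer neighbors of $k$ misses $F$, and hence $K$, so their arcs share a point. We deduce the following.
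\begin{enumerate}[(1)]
\item If $k$ is fixed and has a neighbor in a block, then it is adjacent to the whole block.
\item If $k\in H$, then its outer neighbors in $H$ lie in one block. Otherwise a vertex of another copy would lie between two of them.
\end{enumerate}
By Lemma~\ref{L:sees}(ii), $k$ has fresh outer neighbors. So (2) shows that a block consisting of neighbors of a fixed vertex has no neighbor in $H\cap K$.

Let $N$ be the set of vertices reachable from $u$ through neighbors of $w$ in the branches on $wu$. Here $w$ need not be outer. We will refute the statement
\begin{equation}\tag{$*$}
\text{all vertices of $N$ are outer, and $N$ spans no tight edge.}
\end{equation}

\emph{Step 1. If $(*)$ holds, then some $2$-periodic block $V$ has a covered vertex and consists of neighbors of $w$. If $w$ is outer, then $V$ is not regular for $w$.}

The set $N$ contains an induced triangle with an induced $4$-cycle attached to each side, since the cone over this outerplanar graph was glued onto $wu$. Two vertices of the triangle have the same sign, so one side is local. The $4$-cycle on that side has zero or two loose edges. So it lies in one block or in a loose pair, and its vertices $a<b<c<d$ are pairwise close. By Lemma~\ref{L:X}(b), its edges are $ac,ad,bc,bd$. One of them is local, so $a,b,c$ or $b,c,d$ lie in one block. Hence some $v\in N$ is covered by an edge $st$. Let $V$ be its block.

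Take a copy of $J^*$ glued onto $wv$, with $w$ central and with no new vertex adjacent to $s$ or $t$. The neighbors of $w$ in it form a connected graph, so they all lie in $V$, by Lemma~\ref{L:blocks}(e). Thus the edge $ab$ supplied by Lemma~\ref{L:sees} is local. By (A4), its copies are seen from $q$ in disjoint angles within a half-plane. This excludes alternative (i). In alternative (ii), $V$ is $2$-periodic by Lemma~\ref{L:blocks}(d). If $w\in K$, we finish by (1). If $w$ is outer, then $I(w)\subseteq I(a_i)\cup I(b_i)$ for every $i$. Taking $i=j\pm1$ shows that $I(w)\subseteq I(z_j)$ for every $z\in V$.

\emph{Step 2. Statement $(*)$ is false.} Otherwise, take $v$ and $V$ from Step 1, and derive a model at a fresh edge at $v$. The neighbors of $v$ in the branches on this edge are outer, by the remark following (2). They are not adjacent to $w$, so they are not in $V$. By Lemma~\ref{L:blocks}(e), they all lie in $V^+=V^-+2\pi$. Thus any finitely many of their arcs share a point, and $(*)$ holds for $v$ in the new model. By Step 1, $I(v)$ lies in the arc of one of these neighbors. But arcs from different blocks are not nested.

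\emph{Step 3.} Suppose $w\in K$. By Lemma~\ref{L:sees}, we can choose $u$ outer. By (1) and the remark following (2), it follows inductively that all of $N$ is outer. Any finitely many of its arcs share a point, so $(*)$ holds, contrary to Step 2. Every vertex is fixed in some derived model, so every vertex is outer. The second assertion now follows from Step 2.
\end{proof}

Consider a tight edge whose ends are adjacent to a fixed vertex $w$. If their triangle is empty, then $w$ is close to all copies of both ends, and some of these copies are not close to each other. If it is full, then (A3) applies. In both cases the ends have lifts $l<w<r$ close to $w$, and \emph{both of their blocks are regular for $w$}.

Take $m$ copies of this edge and return to the model from which we derived. We obtain disjoint edges $l^ir^i$, with no edges between them and with all ends adjacent to $w$, such that
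\[
l^1<\dots<l^m<w<r^1<\dots<r^m.
\]
We call this a \emph{gate} at $w$. It is of one of two types:
\begin{itemize}
\item \emph{short}: $l^i$ is close to $r^j$ exactly when $j\le i$;
\item \emph{long}: $r^j$ is close to $l^i+2\pi$ exactly when $i\le j$.
\end{itemize}
Thus every vertex has arbitrarily large fresh gates.

An edge of $H$ is \emph{plain} if no fixed vertex is adjacent to both of its ends. The plain edges form a connected spanning subgraph of $H$, because a triangle glued onto an edge of $H$ has two new plain edges. A block $M$ is a \emph{middle} of $L,R$ if $L<M<R$, plain loose edges join $M$ to both $L$ and $R$, and either $L^+=R$ or $R^+=L+2\pi$.

\begin{lemma}\label{L:covered}
A block with a covered vertex is periodic.
\end{lemma}

\begin{proof}
Let $v\in V$ be covered by $st$, and suppose $V$ is not periodic. Take a fresh octahedron with diagonal $vp$, together with its caps. By Lemma~\ref{L:blocks}(e), the neighbors of $v$ in this graph have the sign of $v$. So all triangles at $v$ are empty, by Lemma~\ref{L:blocks}(d). By Corollary~\ref{C:full}, some face $pab$ is full.

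The blocks of $a,b$ are not periodic, so $pa$ and $pb$ are loose and $ab$ is tight. By Lemma~\ref{L:blocks}(e), neither $a$ nor $b$ is covered by $st$, and hence $a,b\in V^-\cup V^+$. These lifts are close, because $vab$ is empty. So $a$ and $b$ lie in the same block, a contradiction.
\end{proof}

\begin{lemma}\label{L:middle}
Every block $V$ satisfies at least one of the following.
\begin{enumerate}[(i)]
\item $V$ is a middle.
\item $V$ is periodic and is regular for both fixed vertices.
\item $V$ is $3$-periodic.
\end{enumerate}
If $V$ is not periodic, and is the middle of $L,R$, then each $v\in V$ has arbitrarily large fresh gates with all $l^i\in L$ and all $r^i\in R$. A short gate of this kind implies $L^+=R$, and a long one implies $R^+=L+2\pi$.
\end{lemma}

\begin{proof}
Take a large fresh gate at $v\in V$. The neighbors of $v$ in $H$ lie in at most five blocks. So we can pass to a large subgate with all $l^i$ in one block $L$ and all $r^i$ in one block $R$. Some of the pairs in the definition of a gate are close and others are not. Hence $L^+=R$ for a short gate, and $R^+=L+2\pi$ for a long one.

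If $L=V$, then $l^2$ is covered by $l^1v$ and is adjacent to neither fixed vertex, so (ii) holds. The case $R=V$ is symmetric. Otherwise, since $L$ and $R$ have the same sign, the edges $vl^i$ and $vr^i$ are all tight or all loose. These cases give (iii) and (i), respectively.
\end{proof}

\begin{lemma}\label{L:loose}
Every loose edge has an end in a periodic block.
\end{lemma}

\begin{proof}
Suppose a loose edge joins nonperiodic blocks $L<W$. Then $W$ is the middle of $L$ and some block $R$. Since $L$ is not $2$-periodic, the gates supplied by Lemma~\ref{L:middle} at vertices of $W$ all have the same type. Applying that lemma to $L$, we see that every vertex of $L$ has fresh neighbors in $W$.

Take $w\in W$ and such a gate $l^ir^i$, $1\le i\le4$. Choose fresh neighbors $p^2,p^3\in W$ of $l^2,l^3$. Then choose such a gate $\bar l^j\bar r^j$, $j=1,2$, fresh at $p^2$. The Crossing Rule gives, in turn,
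\begin{align*}
p^i&<w, &&\text{since otherwise } l^1<l^i<w<p^i;\\
p^3&<p^2, &&\text{since otherwise } l^2<l^3<p^2<p^3;\\
\bar l^j&<l^3, &&\text{since otherwise } l^3<\bar l^j<p^3<p^2;\\
\bar r^j&>r^4, &&\text{since otherwise } p^2<w<\bar r^j<r^4.
\end{align*}
The vertices compared on the left are nonadjacent, so the inequalities hold for both ends of their intervals. If the gates are short, then $\bar l^1$ is close to $\bar r^1$, and hence $l^3$ is close to $r^4$. If they are long, then $r^3$ is close to $l^3+2\pi$, and hence $\bar r^1$ is close to $\bar l^2+2\pi$. Both conclusions contradict the definition of a gate.
\end{proof}

\section{Outside Obstacle Number, Part I}\label{S:I}

In this section we assume that \emph{no derived model has a $2$-periodic block}.

\begin{lemma}\label{L:slack}
In a derived model, let $u,b,c,u'$ lie outside $H_1,\dots,H_4$. Suppose that consecutive terms of $u,b,c,u'+2\pi$ are close. If $a\in H$ and $u<a_i<u'$ for $1\le i\le4$, then the block of $a$ is not periodic.
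\end{lemma}

\begin{proof}
Suppose it is periodic and, say, increasing. Then there are disjoint intervals $a_1<e_2<f_3<a_4+2\pi$. None of them lies in an interval of $u$, $b$, $c$, or $u'$. Hence $\lambda(b)<\rho(u)<\rho(a_1)\le\lambda(e_2)$, which gives $\rho(b)<\rho(e_2)$. In the same way $\rho(c)<\rho(f_3)$, and then $\lambda(u')<\lambda(a_4)$. Since $a_4<u'$, this makes $I(a_4)\subseteq I(u')$, a contradiction.
\end{proof}

\begin{corollary}\label{C:tight}
Every full triangle of $H$ has three tight edges and periodic blocks. A vertex of $H$ that lies in a full triangle with a fixed vertex lies in no full triangle of $H$.
\end{corollary}

\begin{proof}
Suppose a full triangle has a loose edge or a fixed vertex, and let $a\in H$ be one of its vertices. In going once around the triangle, we may change the index of the copy at the loose edge or fixed vertex. So Lemma~\ref{L:slack} applies with $\{u,u'\}=\{a_0,a_5\}$, and the block of $a$ is not periodic. Now use Lemmas~\ref{L:loose} and~\ref{L:blocks}(d).
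\end{proof}

For the rest of this section, we derive models using the octahedron stacked three times as $J$. The diagonals of the octahedron are $xx'$, $yy'$, $zz'$. Call such a model \emph{clear} if, in the octahedron with its eight caps, all triangles at $x$ or $y$ are empty.

\begin{lemma}\label{L:clear}
In a clear model, $x'y'z$ and $x'y'z'$ are full. Moreover, $z$ and $z'$ lie in one periodic block $Z$, which lies between $x$ and $y$ and is regular for both.
\end{lemma}

\begin{proof}
By Corollary~\ref{C:full} and parity, the two faces avoiding $x$ and $y$ are full. By Corollary~\ref{C:tight}, $z$ and $z'$ lie in one periodic block $Z$, and we may assume that $y'\in Z^-$ and $x'\in Z^+$. The tight edge $y'z$ forms an empty triangle with $x$, so $Z^-<x<Z$, and $Z$ is regular for $x$. Likewise $Z<y<Z^+$, and $Z$ is regular for $y$. These lifts of $x,y$ are close because $xyz$ is empty.
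\end{proof}

\begin{lemma}\label{L:allclear}
Every model derived using this $J$ is clear.
\end{lemma}

\begin{proof}
Otherwise, start with a full triangle at a fixed vertex in the octahedron with its caps. Pass to a full triangle at the vertex stacked in it, and then do so once more. Each step replaces one vertex. By Corollary~\ref{C:tight}, every triangle reached has a fixed vertex, so at most one step replaces a fixed vertex.

Hence there are adjacent $b,d\in H$ and full triangles $bef$, $def$, each having a fixed vertex. The other two triangles of this $K_4$ are empty, since a point lies inside at most two of the four. So we may take close lifts $b<d$, and name $e,f$ so that consecutive terms of $b,e,f,d+2\pi$ are close.

Neither $b$ nor $d$ lies in a full triangle of $H$. Therefore a model derived at $bd$, retaining $e$ and $f$, is clear. By Lemma~\ref{L:clear} it has a periodic block between $b$ and $d$. This contradicts Lemma~\ref{L:slack}.
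\end{proof}

\begin{proposition}\label{P:I}
The assumption of this section is false.
\end{proposition}

\begin{proof}
Derive a model at any edge. By Lemmas~\ref{L:clear} and~\ref{L:allclear}, we may assume that $x<z<z'<y$, and that consecutive terms of $z,x',y'+2\pi,z'+2\pi$ are close. Derive again at $zy$, retaining $x,x',y',z'$. We obtain a neighbor $a$ of $z$ in a periodic block that lies between $z$ and $y$ and is regular for both.

Suppose $a>z'$. Since $\lambda(a)<\lambda(y)<\rho(x)$, the vertices $x<z<z'<a$ are pairwise close. The edges $xz'$ and $za$ then violate the Crossing Rule. So all copies of $a$ lie between $z$ and $z'$, contrary to Lemma~\ref{L:slack}.
\end{proof}

\section{Outside Obstacle Number, Part II}\label{S:II}

In this section we assume that \emph{no derived model has a $3$-periodic block}. For a periodic block $A$, write $A^*$ for $A^+$, which equals $A^-$ modulo $2\pi$. We call $\{A,A^*\}$ an \emph{axis}. An axis divides the circle into two \emph{halves}. By Lemma~\ref{L:blocks}(b), it has at most one middle in each half. By Lemmas~\ref{L:middle} and~\ref{L:loose}, every nonperiodic block is a middle of an axis.

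\begin{lemma}\label{L:link}
Every plain loose edge joins a block of some axis to a middle of that axis.
\end{lemma}

\begin{proof}
Let the edge join blocks $A$ and $B$. Take a copy of $J^*$ glued onto it along an edge of the central octahedron. We claim that some triangle of this copy meets $A$, $B$, and a third block.

Suppose not. Vertices of $A\cup B$ are pairwise close, so triangles within $A\cup B$ are empty. Consider an octahedron of $J^*$ having an edge between $A$ and $B$. The two faces on this edge lie in $A\cup B$. One more application of our supposition shows that some vertex $w$, and the $4$-cycle of its neighbors, lie in $A\cup B$, with $w$ an end of the given edge. Let $p$ be the sixth vertex.

If the $4$-cycle meets both blocks, then $p\in A\cup B$. No diagonal meets $F$, so the octahedron is convex. By (A4), a line through $q$ separates its vertices in $A$ from those in $B$. So one triangle of its hexagram meets both blocks. The cap of that triangle lies in $A\cup B$, contrary to Lemma~\ref{L:hex}(a).

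Thus the $4$-cycle lies in one block, say $B$, and $w\in A$. The caps of the faces at $w$ lie in $A\cup B$, so a face at $p$ is full, by Corollary~\ref{C:full}. This face has a local edge. Hence $B$ is periodic and $p\in B^*$, and so no vertex of $A$ is opposite to $p$. Again no diagonal meets $F$, and the octahedron is convex. Label it with $w=1$. The cap of $135$ is close to $4$ and $6$, so Lemma~\ref{L:hex}(a) shows that the octahedron is cornered at $w$.

Apply this to the central octahedron, with $1\in A$, say. Then $t,t',t''\in A\cup B$, so Lemma~\ref{L:corner} applies. Both $t$ and $t'$ are opposite to $2$, so they lie in $B$. By the preceding paragraphs, the octahedron on $1tt'$ is cornered at $1$. This contradicts Lemma~\ref{L:corner} and proves the claim.

The triangle we have found has two plain loose edges and one tight edge. So one of $A,B$, say $A$, is the middle of a tight pair containing $B$. If this pair is periodic, we are done. Otherwise $B$ is a middle of an axis, and this axis contains $A$ by Lemma~\ref{L:blocks}(b).
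\end{proof}

\begin{lemma}\label{L:axis}
There is a \emph{main} axis $\{A,A^*\}$ such that every other block is a middle of this axis, or is $M^*$ for a periodic middle $M$ of this axis. Any axis that has a middle may be taken as the main axis.
\end{lemma}

\begin{proof}
If no axis has a middle, then all blocks are periodic and no plain edge is loose. So $H$ lies in one axis. Otherwise, choose an axis with a middle $M$, say $A<M<A^*$. It suffices to show that no plain edge leaves the listed blocks. A middle in the other half is treated just as $M$ is.

Loose edges at $M$ end in $A$ or $A^*$. Suppose a plain loose edge joins $A$ to $D$. By Lemma~\ref{L:link}, either $D$ is a middle of our axis, or $A$ is a middle of an axis containing $D$. In the latter case that axis contains $M$, so $D\in\{M,M^*\}$. The same holds for $A^*$.

Suppose $M$ is periodic and a plain loose edge joins $D$ to $M^*$, with $M<D<M^*$, say. If $D$ is a middle of $\{M,M^*\}$, then $D=A^*$. Otherwise $M^*$ is a middle of $\{D,D^*\}$. If $D<A^*$, then $M<D<A^*<M^*$ violates Lemma~\ref{L:blocks}(c). If $D>A^*$, then $M^*<A+2\pi<D^*<M+2\pi$ does so. Thus $D=A^*$ in every case.

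A tight edge at a periodic block stays in its axis. Finally, suppose $M$ is not periodic and a tight edge joins it to $M'$. Among the infinitely many triangles glued onto this edge, at most four have their new vertex in $M\cup M'$, by Lemma~\ref{L:covered}. So one has its new vertex in a third block. Three tight edges would force $3$-periodicity, so both new edges are loose, and the third block is $A$ or $A^*$. Hence the nonperiodic block $M'$ is a middle of our axis.
\end{proof}

For each fixed vertex $w$, use Lemma~\ref{L:gate} to choose a tight edge whose ends are adjacent to $w$ and not to the other fixed vertex. Let $\Pi_w$ be its pair of blocks. Both blocks are regular for both fixed vertices. Note also that the two blocks of a tight pair cannot both lie between the close lifts of $x$ and $y$.

\begin{lemma}\label{L:fixed}
Let $w$ be a fixed vertex. Halves and middles refer to the main axis.
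\begin{enumerate}[(a)]
\item Suppose $w$ lies between two blocks joined by a plain loose edge. If one of them is regular for $w$, then $w$ has no neighbor in it.
\item If the half containing $w$ has a middle, then that middle is not in $\Pi_w$. The pair $\Pi_w$ is the main axis, or is $\{M,M^*\}$ for a periodic middle $M$ of the other half.
\item If $\Pi_x=\Pi_y$, then a block of this pair lies between $x$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the edge be $dm$, with $d<w<m$. Suppose the block of $m$ is regular for $w$ and contains a neighbor $m'$ of $w$. The interval of $w$ lies in the union of those of $d$ and $m$, so this lift of $w$ is the one close to $m'$. Regularity gives $\lambda(w)<\lambda(m)<\rho(d)$. Choose $i\ne j$ with $m_i<m'_j$. Then $d_i<w<m_i<m'_j$ are pairwise close, and they violate the Crossing Rule because $dm$ is plain. The other case is symmetric.

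(b) The first assertion follows from (a), and the second then follows from Lemma~\ref{L:axis}.

(c) Otherwise we may assume that $P^-<x<y<P$, where $P\in\Pi_x$. The block $P$ contains a vertex $p$ adjacent to $x$ but not $y$, and a vertex $p'$ adjacent to $y$ but not $x$. For suitable $i\ne j$, the vertices $x<y<p_i<p'_j$ violate the Crossing Rule.
\end{proof}

\begin{lemma}\label{L:shadow}
No vertex is opposite to both ends of an edge.
\end{lemma}

\begin{proof}
Suppose $o$ is opposite to both ends of $xy$, where $x<y$. Derive a model at $xy$ with $J$ a $4$-cycle, retaining $o$. No vertex of $H$ is adjacent to both $x$ and $y$.

First, no periodic block $P$ that is regular for both $x$ and $y$ lies between them. If one did, take $p\in P$ and $p'\in P^+$. An interval of $o$ would lie in $(\rho(p_i),\lambda(p_j)+2\pi)$ for all $i,j$. For suitable $i,j$ this is contained in the interval of $p'_0$, making $o$ adjacent to $p'_0$. In particular, $\Pi_x\ne\Pi_y$, by Lemma~\ref{L:fixed}(c).

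Suppose $x$ and $y$ lie in different halves, with $A$ between them. Then $A$ fails to be regular for one of them, so neither $\Pi_x$ nor $\Pi_y$ is the main axis. By Lemma~\ref{L:fixed}(b), the two halves have periodic middles $M,M'$, with $M'\ne M^*$. By Lemma~\ref{L:middle}, however, $A$ is a middle. It can only be the middle of $M$ and $M'$, so these form a tight pair, a contradiction.

Thus $x$ and $y$ lie in the same half. Name them $w,w'$ so that $\Pi_w=\{M,M^*\}$, with $M$ the middle of the other half, and $\Pi_{w'}$ is the main axis. The block $M^*$ does not separate them. By symmetry, we may assume that
\[
M^-<w,\,w'<A<M.
\]
By regularity, $w$ and $w'$ are close to all copies of vertices in $A\cup M$. Take an edge $am$ from $A$ to $M$, a neighbor $m'\in M$ of $w$, and a neighbor $a'\in A$ of $w'$. The Crossing Rule, applied to $w<a_i<m'_j<m_i$ with suitable $j\ne i$, shows that $w$ is adjacent to $m$. Applied to $w'<a_i<a'_j<m_i$, it shows that $w'$ is adjacent to $m$. But $x$ and $y$ have no common neighbor in $H$.
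\end{proof}

\begin{corollary}\label{C:inside}
No two arcs are nested, and no vertex lies inside a triangle of the graph.
\end{corollary}

\begin{proof}
In either case some vertex $u$ lies in $C_e$, for an edge $e$ not containing $u$. Take a $K_4$ glued onto $e$ whose two new vertices are distinct from $u$ and not adjacent to it. By (A2), applied to the two new triangles on $e$, both vertices are opposite to $u$. This contradicts Lemma~\ref{L:shadow}.
\end{proof}

\begin{proposition}\label{P:II}
The assumption of this section is false.
\end{proposition}

\begin{proof}
Take octahedra $Q^1,\dots,Q^9$, where $Q^i$ has diagonals $xx^i$, $yy^i$, $z^iz^{i+1}$. Consecutive octahedra share a face, and their union is a triangulation. Stack it four times, and derive a model at $xy$ using the result as $J$.

\emph{No two opposite faces of a $Q^i$ form a hexagram.} Otherwise one of the two faces, say $135$, does not contain both $x$ and $y$, so it has been stacked four times. By Lemma~\ref{L:hex} and Corollary~\ref{C:inside}, its cap is opposite to one of $2,4,6$, and replaces the vertex across from that one to give a new hexagram. In four such steps some position is replaced twice. The two successive new occupants of this position are adjacent, and they are opposite to the same vertex. This contradicts Lemma~\ref{L:shadow}.

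\emph{The vertex $x^i$ is not opposite to $x$.} Suppose it is, and let $M$ be its block. If $M$ were periodic, then $I(x)$ would lie in an arc of $M^*$, contrary to Corollary~\ref{C:inside}. So $M$ is a nonperiodic middle of an axis, which we take as the main axis. The half containing $M$ does not contain $y$, by Lemma~\ref{L:fixed}(a). It does not contain $x$, since $x$ would then be close to $x^i$. By Lemma~\ref{L:fixed}(b), both $\Pi_x$ and $\Pi_y$ are the main axis. This contradicts Lemma~\ref{L:fixed}(c).

Likewise $y^i$ is not opposite to $y$. So $xx^i$ and $yy^i$ are sides of the hull of $Q^i$. Since $Q^i$ is not convex, $z^i$ is opposite to $z^{i+1}$ for every $i$. The lifts of the $z^i$ close to $x$ therefore lie alternately to the left and right of $x$. Call the leftmost and rightmost of them \emph{extreme}, and do the same for $y$. At most four vertices are extreme, so we can choose $i$ such that neither $z^i$ nor $z^{i+1}$ is.

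\emph{The vertices $x$ and $x^i$ lie on the same side of the line $z^iz^{i+1}$.} Write $\{z^i,z^{i+1}\}=\{z,z'\}$, with $z'<x<z$. Suppose the assertion fails. Applying (A4) at an interior point of $K$ on the segment $zz'$, we get $z<x^i<z'+2\pi$. This lift of $x^i$ is close to $x$ or to $x+2\pi$; by symmetry, assume the former.

Since $z$ is not extreme, there are $j,k$ with $|j-k|=2$ and $x<z^j\le z<z^k$. If $x^i>z^k$, then $x<z<z^k<x^i$ violates the Crossing Rule. If $x^i<z^k$, then both ends of the edge $zx^i$ are opposite to $z^{(j+k)/2}$, contrary to Lemma~\ref{L:shadow}. This proves the assertion. The same argument applies to $y$ and $y^i$.

The vertices $x,x^i,y,y^i$ are not all on one side of the line, since $Q^i$ is not convex. So the line separates $x,x^i$ from $y,y^i$. If $z$ were interior to the hull of $Q^i$, it would lie inside a face at $z'$, contrary to Corollary~\ref{C:inside}. The same holds for $z'$. Hence the six vertices are in convex position, in the cyclic order $z,\{x,x^i\},z',\{y,y^i\}$. The two alternating triples are faces forming a hexagram, a contradiction.
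\end{proof}

\section{Obstacle Number}\label{S:obs}

Lemma~\ref{L:excl} and Propositions~\ref{P:I} and~\ref{P:II} contradict one another. So the assumption made at the start of Section~\ref{S:rep} is false: some finite induced subgraph of $\Gamma$ has no picture.

\begin{proposition}\label{P:out}
There is a finite planar graph $G_0$ of treewidth at most $4$ with $\obsout(G_0)\ge3$.
\end{proposition}

As in~\cite{BCFGHW}, a disjoint union converts this into a bound on the ordinary obstacle number.

\begin{lemma}\label{L:union}
If $G$ is the disjoint union of two copies of $G_0$, then $\obs(G)\ge\obsout(G_0)$.
\end{lemma}

\begin{proof}
In an obstacle representation of $G$, choose a vertex $a$ of the convex hull. Let $G'$ be the copy not containing $a$. A tangent from $a$ to the hull of $G'$ touches it at a vertex $b$. The open segment $ab$ lies outside this hull and meets an obstacle. Deleting the other copy leaves a representation of $G'$ in which that obstacle lies in the unbounded face.
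\end{proof}

Proposition~\ref{P:out} and Lemma~\ref{L:union} prove Theorem~\ref{T:main}. Every planar graph is an induced subgraph of a maximal planar graph, and deleting vertices does not increase the obstacle number. So we also have the following.

\begin{corollary}
There is a maximal planar graph with obstacle number at least $3$.
\end{corollary}

\section{Open questions}

Our argument does not decide the following question from~\cite{MPP}. It relies on the circular order of the vertices around a single bounded obstacle.

\begin{question}
Is the obstacle number of planar graphs bounded? In particular, is there a planar graph with obstacle number at least $4$?
\end{question}

Ten vertices suffice for a planar graph with obstacle number $2$~\cite{BCFGHW}, whereas our example comes from repeated use of Ramsey's theorem.

\begin{question}
How few vertices can a planar graph with obstacle number at least $3$ have? Can such a graph be $4$-connected?
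\end{question}

\end{document}
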